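\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\re}{Re}

\title{Surface knots which are not coverings over the standard torus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Every oriented surface link in the 4-sphere can be braided over the standard 2-sphere. We show that the analogue for the standard torus fails in every genus. For each $g\geq1$ there are infinitely many surface knots of genus $g$ which are not torus-covering knots, and which cannot be braided over any unknotted surface of positive genus. Our obstruction is an inequality for the signature of the exterior with coefficients in an indefinite unitary representation. It involves neither the degree of the covering nor the dimension of the representation. We construct knotted tori which violate it by an arbitrarily large amount, starting from a product of two hyperbolic pentagons.
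\end{abstract}

\maketitle

\section{Introduction}

By a {\it surface link} we mean a closed oriented surface smoothly embedded in $S^4=\R^4\cup\{\infty\}$. It is a {\it surface knot} if it is connected, and a {\it $T^2$-knot} if it is a torus. Viro and Kamada \cite{Kamada1,Kamada2} extended Alexander's theorem on closed braids to this setting: after an isotopy, a surface link lies in a tubular neighborhood of the standard 2-sphere and projects to it by a branched covering. Nakamura \cite{Nakamura1} replaced the sphere by the standard torus, and called the resulting surfaces {\it torus-covering links}. Such a link has no spherical component. The basic question about the construction is whether this is the only restriction, that is, whether Alexander's theorem holds over the torus.

Stably it does. A chart of degree $m$ for a surface link $S$, drawn in a disk in the torus, presents $S$ with $m$ trivial 1-handles \cite{Nakamura2}. In particular, every surface link group is the group of a torus-covering link. If we fix the genus $g$ of a torus-covering knot, then the number of branch points is $2g-2$, but the degree of the covering is still unbounded. For $g=1$ the knot is determined by two commuting braids, and much of the known theory rests on this fact \cite{BKN,Ito-Nakamura,Nakamura1}. For $g\geq2$ the two braids need not commute, and we know of no earlier obstruction.

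We answer the question negatively in every genus. For each $n\geq3$ we construct a $T^2$-knot $F_n$ with the following property (Theorem \ref{main}).
\begin{quote}
{\it If $S$ is any surface knot of genus less than $2n$, then $S\,\#\,F_n$ is not equivalent, even topologically, to a surface braided over an unknotted surface of positive genus.}
\end{quote}
Hence each genus $g\geq1$ contains infinitely many surface knots which are not torus-covering knots (Corollary \ref{allg}), and the number of trivial 1-handles needed in the stable theorem is unbounded already for $T^2$-knots (Corollary \ref{handles}).

The obstruction is as follows. Let $\rho$ be a representation of the group of $S$ in a unitary group $U(p,q)$ which sends meridians $\mu$ to elements of finite order. Let $\sign(S;\rho)$ be the signature of the exterior with coefficients in $\rho$, and let $r(\rho)$ be the largest rank of $\rho(\mu)-1$. We show that a torus-covering link satisfies
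\[
|\sign(S;\rho)|\leq -\chi(S)\,r(\rho)
\]
(Corollary \ref{ineq}). More generally, $|\sign(S;\rho)|/r(\rho)$ is a lower bound for the number of saddle points in any motion picture of $S$ along a circle (Theorem \ref{bound}).

The examples are made in three steps. First we compute the signature of a link of five tori with coefficients in $U(2,2)$, and find $\pm8$ (Proposition \ref{five}). Next we remove four of the tori by surgeries which change neither the smooth 4-sphere nor the signature (Theorem \ref{seed}). Finally we replace the remaining torus by a satellite, which is again a torus. This multiplies the signature by $n$, while $r(\rho)$ stays equal to $2$.

Several ingredients come from elsewhere. Signatures with indefinite local coefficients were studied by Atiyah, Lusztig and Meyer \cite{Atiyah,Lusztig,Meyer}, and Gromov \cite{Gromov} used them to bound numbers of handles. We take the five tori from Ivan\v{s}i\'c's hyperbolic link \cite{Ivansic} and Martelli's discovery \cite{Martelli} that its double branched covering has the geometry $\HH^2\times\HH^2$; see also \cite{Lin-Martelli}. We define the link by formulas and prove all that we need about it. The surgeries are the knot surgeries of Fintushel and Stern \cite{FS}. The satellite is made connected by inserting three half twists, as in the Montesinos move for branched coverings \cite{Montesinos}.

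Section \ref{sec2} contains the inequality. Section \ref{sec3} treats the five tori, and Section \ref{sec4} the surgeries. In Section \ref{sec5} we construct $F_n$ and prove the main results.

\section{Motion pictures and signatures}\label{sec2}

We first observe that a torus-covering link has a motion picture without maximal or minimal points. Then we define the signature, and bound it by the number of saddle points.

\subsection{The saddle number}

Let $\Sigma$ be a surface knot, and let $\mathrm{pr}:N(\Sigma)\to\Sigma$ be a tubular neighborhood. A surface link $S\subset N(\Sigma)$ is {\it braided over} $\Sigma$ if $\mathrm{pr}|_S$ is a branched covering which has the form $w\mapsto w^2$ in suitable smooth coordinates near each singular point. The torus-covering links of \cite{Nakamura1} are braided over the standard torus.

Write $\R^4=\R^2\times\C$. Let $O$ be the 2-sphere $(\R^2\times\{0\})\cup\{\infty\}$, and let $\theta:S^4-O\to S^1$ be the argument of the complex coordinate. The level sets of $\theta$ cut a surface link disjoint from $O$ into a motion picture along $S^1$.

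\begin{df}
Consider the surface links $S'\subset S^4-O$ such that $(S^4,S')$ is homeomorphic to $(S^4,S)$ and $\theta|_{S'}$ is a Morse function. The {\it saddle number} $s(S)$ is the least number of saddle points of $\theta|_{S'}$.
\end{df}

The saddle number is finite, and $s(S)\geq-\chi(S)$.

\begin{prop}\label{saddle}
If $S$ is braided over an unknotted surface of positive genus, then $s(S)=-\chi(S)$.
\end{prop}

\begin{proof}
Let the unknotted surface $\Sigma$ have genus $k\geq1$. Double $k-1$ disjoint arcs of the unit circle of $\C$, to obtain a planar graph with $k-1$ bigons. We can take $\Sigma$ to be the boundary of a regular neighborhood of this graph in $\R\times\C$, in such a way that $\theta|_\Sigma$ is a Morse function with only saddle points. By a fiber-preserving isotopy, move the branch values of $S$ off these points. Then $\theta\circ\mathrm{pr}|_S$ is a Morse function with only saddle points. They are the branch points and the preimages of the saddle points of $\Sigma$. When we shrink $S$ along the fibers of $N(\Sigma)$, the function $\theta|_S$ becomes $C^2$-close to $\theta\circ\mathrm{pr}|_S$. Hence it too is a Morse function with only saddle points, and their number is $-\chi(S)$.
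\end{proof}

\subsection{Signatures}

Let $V$ be a finite-dimensional complex vector space with a non-degenerate Hermitian form, possibly indefinite, and let $U(V)$ be its isometry group. A representation $\pi_1(X)\to U(V)$ gives a local system on $X$, which we also denote by $V$. If $X$ is a compact oriented 4-manifold, then $H_2(X;V)$ carries a Hermitian intersection form, possibly degenerate. We denote its signature by $\sign(X;V)$.

We call $Y\subset X$ {\it acyclic} if $H_*(Y;V)=0$; this includes $Y=\emptyset$. The Wang sequence gives the following fact.
\begin{equation}\label{acyclic}
\text{$S^1\times Y'$ is acyclic if the holonomy along $S^1$ does not have the eigenvalue $1$.}
\end{equation}

Suppose that a finite group $G$ acts on $(X,V)$, preserving the orientation and the form. We write $H_*^G$ for the invariant part of the homology, and $\sign^G$ for the signature of $H_2^G$. If the action on $X$ is free, then the transfer identifies these with the homology and the signature of $X/G$.

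The following is Novikov additivity, in a form which goes back to Wall \cite{Wall}.

\begin{lem}\label{add}
Let $Y$ be a two-sided properly embedded compact 3-manifold in $X$ such that $\partial Y$ is acyclic.
\begin{enumerate}
\item If $Y$ divides $X$ into $X_1$ and $X_2$, then $\sign(X;V)=\sign(X_1;V)+\sign(X_2;V)$. The same holds for $\sign^G$ if $X_1$ and $X_2$ are $G$-invariant.
\item The signature does not change if we cut $V$ along $Y$ and reglue it by a scalar of modulus one.
\end{enumerate}
\end{lem}

\begin{proof}
(1) We omit the coefficients. Let $J\subset J'$ be the images of $H_2(Y)$ and $H_2(X_1)\oplus H_2(X_2)$ in $H_2(X)$. Then $J'$ is the kernel of the Mayer--Vietoris map $\partial:H_2(X)\to H_1(Y)$. For $x\in H_2(X)$ and $y\in H_2(Y)$ we have $x\cdot y=\pm\,\partial x\cdot y$. Since $\partial Y$ is acyclic, the pairing of $H_1(Y)$ with $H_2(Y)$ is perfect. Hence $J'=J^\perp$. The orthogonal space of an isotropic subspace has the same signature as the whole space. Since the orthogonal sum $H_2(X_1)\oplus H_2(X_2)$ maps onto $J'$ preserving the forms, the formula follows. The same argument applies to the invariant parts.

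(2) The two local systems are isomorphic on a neighborhood $Y\times[-1,1]$ of $Y$, and also on the closure of its complement. Apply (1).
\end{proof}

\begin{df}
Let $S$ be a surface link with exterior $E(S)$. A representation $\rho:\pi_1(E(S))\to U(V)$ is {\it admissible} if $\rho(\mu)$ has finite order for every meridian $\mu$. We put
\[
\sign(S;\rho)=\sign(E(S);V),\qquad r(\rho)=\max_\mu\,\rank(\rho(\mu)-1).
\]
\end{df}

The intersection form can be computed in $S^4-S$. Thus a homeomorphism of pairs preserves $|\sign(S;\rho)|$ and $r(\rho)$.

Take $d\geq2$ with $\rho(\mu)^d=1$ for all meridians. Let $Z$ be the $d$-fold cyclic covering of $S^4$ branched along $S$, with covering group $G$. The pull-back of $V$ extends to a $G$-equivariant local system on $Z$. A generator of $G$ acts on the fiber over a point of the branch set by the holonomy of a meridian. The neighborhood $S\times D^2$ of the branch set has zero intersection form, so Lemma \ref{add} gives
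\begin{equation}\label{cover}
\sign(S;\rho)=\sign^G(Z;V).
\end{equation}

An admissible representation $\rho$ for a connected sum $S_1\,\#\,S_2$ restricts to admissible representations $\rho_1,\rho_2$ for the summands. The branched covering is an equivariant connected sum, and hence
\begin{equation}\label{sum}
\sign(S_1\,\#\,S_2;\rho)=\sign(S_1;\rho_1)+\sign(S_2;\rho_2).
\end{equation}

\begin{thm}\label{bound}
For every surface link $S$ and every admissible representation $\rho$,
\[
|\sign(S;\rho)|\leq s(S)\,r(\rho).
\]
\end{thm}

\begin{proof}
We may assume that $\theta|_S$ is a Morse function with $s(S)$ saddle points and distinct critical values. Replace a neighborhood $O\times D^2$ of $O$ by $D^3\times S^1$. The local system and the cyclic covering are trivial over $O\times D^2$, so they extend over the new piece. Both pieces have zero intersection form, so the signature does not change. Now $S$ lies in $S^3\times S^1$, and $\theta$ is the projection to $S^1$. We write $Z$ for the branched covering of $S^3\times S^1$; then (\ref{cover}) still holds.

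Cut $Z$ along regular levels of $\theta$ into pieces $Z_k$, each containing at most one critical point of $\theta|_S$. By Lemma \ref{add},
\[
\sign(S;\rho)=\sum_k\sign^G(Z_k;V).
\]
Let $\partial_-Z_k$ be the lower boundary of $Z_k$. Classes coming from $\partial_-Z_k$ lie in the radical of the intersection form. Therefore
\[
|\sign^G(Z_k;V)|\leq\dim H_2^G(Z_k,\partial_-Z_k;V).
\]
If $Z_k$ contains no critical point, then it is a product, and the right side is zero.

Suppose that $Z_k$ contains a critical point of index $\lambda$. Near this point, $S^3\times S^1$ has coordinates $(x,z)\in\R^2\times\C$ such that $S=\{z=0\}$ and $\theta=\theta_0+\kappa(x)+\re z$, where $\kappa$ is a non-degenerate quadratic form of index $\lambda$. On $Z$ we have $z=w^d$. The lift of $\theta$ has no other critical point in $Z_k$. By the usual deformation and excision, there is an equivariant isomorphism
\[
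H_*(Z_k,\partial_-Z_k;V)\cong H_*\bigl(\R^2\times\C,\ \{\kappa(x)+\re w^d<0\};\ \C\bigr)\otimes V .
\]
Consider the product of the negative eigenspace of $\kappa$ with the union of the $d$ rays $w^d\leq0$. The set $\{\kappa(x)+\re w^d<0\}$ deforms equivariantly onto this product minus the origin. So it is equivalent to the join of $S^{\lambda-1}$ with $d$ points, which $G$ permutes cyclically. Thus the homology is concentrated in degree $\lambda+1$, where it is $(\C[G]/\C)\otimes V$. The invariant part has dimension
\[
\dim V-\dim V^G=\rank(\rho(\mu)-1),
\]
where $\mu$ is a meridian at the critical point. Hence a maximal or minimal point contributes nothing, and a saddle point contributes at most $r(\rho)$.
\end{proof}

Together with Proposition \ref{saddle}, this gives the obstruction.

\begin{cor}\label{ineq}
If $S$ is braided over an unknotted surface of positive genus, then $|\sign(S;\rho)|\leq-\chi(S)\,r(\rho)$ for every admissible $\rho$. In particular, this holds for torus-covering links.
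\end{cor}

\section{A link of five tori}\label{sec3}

In this section we describe a link of five tori together with some solid tori bounded by its components (Lemma \ref{tori}). Then we compute its signature for a family of representations (Proposition \ref{five}). Indices are taken modulo $5$.

\subsection{The link}

Put $\zeta=e^{2\pi i/5}$. For $p,q\in\C$, let
\[
u_j(p)=1+\re(\zeta^jp),\qquad v_j(q)=1+\re(\zeta^{2j}q).
\]
The inequalities $u_j\geq0$ define a regular pentagon $P$, with sides $P_j=P\cap\{u_j=0\}$. Similarly the $v_j$ define a pentagon $Q$ with sides $Q_j$. The sides adjacent to $P_j$ are $P_{j\pm1}$, and those adjacent to $Q_j$ are $Q_{j\pm2}$. For all $p,q\in\C$ we have
\begin{equation}\label{orth}
\sum_j\re(\zeta^jp)=\sum_j\re(\zeta^{2j}q)=\sum_j\re(\zeta^jp)\re(\zeta^{2j}q)=0 .
\end{equation}
Hence $\Phi(p,q)=(u_j(p)v_j(q))_j$ maps $P\times Q$ to the simplex
\[
\Delta=\Bigl\{y\in\R^5 : y_j\geq0,\ \sum_j y_j=5\Bigr\}.
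\]

\begin{lem}\label{homeo}
The map $\Phi:P\times Q\to\Delta$ is a homeomorphism.
\end{lem}

\begin{proof}
Suppose $\Phi(p,q)=\Phi(p',q')$. Put $\xi_j=u_j(p)-u_j(p')$ and $\eta_j=v_j(q)-v_j(q')$. Since all the factors are non-negative and the products are equal, $\xi_j\eta_j\leq0$. By (\ref{orth}), $\sum\xi_j\eta_j=0$. Thus $\xi_j\eta_j=0$ for every $j$. If $p\neq p'$, then at most one $\xi_j$ vanishes, and if $q\neq q'$, then at most one $\eta_j$ vanishes. So $p=p'$ or $q=q'$, say $p=p'$. Then $u_j(p)\eta_j=0$ for all $j$. At least three of the $u_j(p)$ are non-zero, so $q=q'$.

Thus $\Phi$ is injective. Further, $\Phi^{-1}(\partial\Delta)=\partial(P\times Q)$. By invariance of domain, the image of the interior is open and closed in the interior of $\Delta$. Hence $\Phi$ is onto.
\end{proof}

Regard $S^4$ as $\{x\in\R^5:\sum x_j^2=5\}$. By Lemma \ref{homeo}, the equations $x_j^2=u_j(p)v_j(q)$ define $p\in P$ and $q\in Q$ as continuous functions on $S^4$. Put
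\[
A_j=\{u_j=0\},\qquad B_j=\{v_j=0\},\qquad T_j=A_j\cap B_j .
\]
Then $A_j\cup B_j$ is the 3-sphere $\{x_j=0\}$. No two indices are adjacent in both pentagons, so the $T_j$ are mutually disjoint.

\begin{lem}\label{tori}
\
\begin{enumerate}
\item $T_j$ is a smooth torus, and $A_j$ and $B_j$ are solid tori bounded by it. We denote the boundaries of their meridian disks by $a_j$ and $b_j$ respectively.
\item $A_j$ is disjoint from $T_{j\pm2}$. For each $k=j\pm1$, it meets $T_k$ transversely in two curves parallel to $b_k$, and some meridian disk of $A_j$ misses $T_k$.
\item $B_j$ is disjoint from $T_{j\pm1}$. For each $k=j\pm2$, some meridian disk of $B_j$ misses $T_k$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) On $P_j\times Q_j$ we have $u_{j+1}+u_{j-1}=v_{j+2}+v_{j-2}=c$, where $c=2-2\cos(2\pi/5)$. Write $u_{j-1}=c\sin^2\phi$ and $v_{j-2}=c\sin^2\psi$. Then $u_{j\pm2}$ are positive affine functions of $\sin^2\phi$, and $v_{j\pm1}$ are positive affine functions of $\sin^2\psi$. The set $T_j$ is the image of the smooth map of $(\R/2\pi\Z)^2$ given by $x_j=0$ and
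\begin{equation}\label{param}
\begin{split}
(x_{j+1},x_{j-1})&=(\sqrt{cv_{j+1}}\cos\phi,\ \sqrt{cv_{j-1}}\sin\phi),\\
(x_{j+2},x_{j-2})&=(\sqrt{cu_{j+2}}\cos\psi,\ \sqrt{cu_{j-2}}\sin\psi).
\end{split}
\end{equation}
Let $\alpha$ and $\beta$ be the polar angles of $(x_{j+1},x_{j-1})$ and $(x_{j+2},x_{j-2})$. Clearly $\partial_\phi\alpha>0$ and $\partial_\psi\beta>0$.

Substituting $\zeta^jp=-1+it$, we see that $u_{j-1},u_{j-2}$ increase with $t$, while $u_{j+1},u_{j+2}$ decrease. Substituting $\zeta^{2j}q=-1+it$, we see that $v_{j+2},v_{j-1}$ increase, while $v_{j-2},v_{j+1}$ decrease. So $u_{j-2}/u_{j+2}$ increases with $\sin^2\phi$, and $v_{j-1}/v_{j+1}$ decreases with $\sin^2\psi$. It follows that $\partial_\phi\beta$ has the sign of $\sin2\phi\sin2\psi$, and $\partial_\psi\alpha$ has the opposite sign. Hence $(\phi,\psi)\mapsto(\alpha,\beta)$ has positive Jacobian. It is homotopic to the identity, so it is a diffeomorphism.

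Thus $T_j$ is a smooth torus in $\{x_j=0\}$ which meets each arc of constant $(\alpha,\beta)$ once and transversely. It divides this 3-sphere into two solid tori, which must be $A_j$ and $B_j$. On $A_j$, the functions $u_{j\pm2}$ are positive, and $v_{j+2}$ and $v_{j-2}$ have no common zero. So $\beta$ is defined on all of $A_j$, and its level sets are meridian disks. The level sets of $\alpha$ are meridian disks of $B_j$. We can take $a_j=\{\psi=0\}$ and $b_j=\{\phi=0\}$.

(2) The first statement holds since $u_{j\pm2}>0$ on $A_j$. Let $k=j\pm1$. By (\ref{param}) for $T_k$, this torus meets $\{x_j=0\}$ transversely in two curves of constant $\phi$. They lie in $A_j$, since $v_j>0$ on $T_k$. On these curves $x_{2k-j}\neq0$. Since $2k-j=j\pm2$, the set $A_j\cap\{x_{2k-j}=0\}$ consists of two meridian disks.

(3) In the same way, for $k=j\pm2$ we have $x_{2k-j}\neq0$ on $T_k\cap B_j$, and $2k-j=j\mp1$.
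\end{proof}

Let $L=T_0\cup\dots\cup T_4$, with any orientation, and let $E$ be its exterior. We push $a_j$ and $b_j$ to $\partial E$ in the direction of increasing $x_j$. Up to homotopy, this is the framing given by $A_j$, and also the one given by $B_j$. Together with a meridian $\mu_j$, these curves generate the fundamental group of $\partial N(T_j)$.

\subsection{The representations}

Identify $P$ and $Q$ with right-angled hyperbolic pentagons, by homeomorphisms taking sides to sides. Let $|P_j|$ and $|Q_j|$ be the hyperbolic lengths of the sides. The form $\det\otimes\det$ on $\R^2\otimes\R^2$ is symmetric of type $(2,2)$. From now on, $V$ denotes $\C^2\otimes\C^2$ with the Hermitian extension of this form. Put
\[
R=\diag(1,-1),\qquad h(t)=\diag(e^{2t},e^{-2t}).
\]
We write $\doteq$ for equality up to a scalar of modulus one.

\begin{prop}\label{five}
Let $t_0,\dots,t_4$ be complex numbers of modulus one. There is a representation $\rho:\pi_1(E)\to U(V)$ with $|\sign(E;V)|=8$ such that, for each $j$,
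\begin{equation}\label{periph}
\rho(\mu_j)=t_j\,R\otimes R,\qquad \rho(a_j)\doteq h(|P_j|)\otimes1,\qquad \rho(b_j)\doteq1\otimes h(|Q_j|)
\end{equation}
in suitable bases of the two factors $\R^2$, depending on $j$.
\end{prop}

\begin{proof}
First we construct a representation. Let $W$ be the group generated by the reflections $\tau_j$ of $\HH^2$ in the sides $P_j$. Define $W'$ and $\tau_j'$ for $Q$ in the same way. Let $(\Z/2)^5$ act on $S^4$ by changing the signs of the coordinates. Let $\Gamma$ be the kernel of the homomorphism $W\times W'\to(\Z/2)^5$ which sends both $\tau_j$ and $\tau_j'$ to the $j$th sign change.

The quotient $(\HH^2\times\HH^2)/\Gamma$ consists of $32$ copies of $P\times Q$. Two copies which differ by the $j$th sign change are glued along $\{u_jv_j=0\}$. By Lemma \ref{homeo}, this quotient is $S^4$. The stabilizer in $\Gamma$ of a point of $P\times Q$ is trivial unless the point lies in some $P_j\times Q_j$, and then it is generated by $\tau_j\tau_j'$. Hence $\HH^2\times\HH^2\to S^4$ is a regular covering branched along $L$ with index two. It gives a surjection $\pi_1(E)\to\Gamma$ whose kernel is normally generated by the $\mu_j^2$. Reading off from (\ref{param}) the walls which the curves cross, we obtain
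\[
\mu_j\mapsto\tau_j\tau_j',\qquad a_j\mapsto(\tau_{j+1}\tau_{j-1})^{\pm2},\qquad b_j\mapsto(\tau'_{j+2}\tau'_{j-2})^{\pm2}.
\]
The last two elements are translations of lengths $4|P_j|$ and $4|Q_j|$ along the geodesics containing $P_j$ and $Q_j$.

We identify the isometry group of $\HH^2$ with $PGL_2(\R)$. An element of $\Gamma$ is a product of an even number of reflections. So it is represented by a pair of matrices $(g,g')$ with $\det g=\det g'=\pm1$. Then $g\otimes g'$ is an isometry of $V$, well defined up to sign. This gives a homomorphism $\pi_1(E)\to U(V)/\{\pm1\}$. In bases given by the endpoints of the two geodesics, the images of $\mu_j$, $a_j$ and $b_j$ are $\pm R\otimes R$, $\pm h(|P_j|)\otimes1$ and $\pm1\otimes h(|Q_j|)$.

These matrices commute, so the obstruction in $H^2(E;\Z/2)$ to lifting the homomorphism to $U(V)$ vanishes on $\partial E$. The group $H_1(E;\Z)$ is free, and $H_2(E;\Z)$ is generated by the boundary tori $\mu_j\times a_j$ and $\mu_j\times b_j$. Thus the obstruction is zero. Let $\rho$ be a lift. Since $\rho(\mu_j)^2=1$, it factors through $\Gamma$.

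Next we compute the signature. Let $\Lambda$ and $\Lambda'$ be the kernels of $W\to(\Z/2)^5$ and $W'\to(\Z/2)^5$. They are the groups of closed orientable hyperbolic surfaces $\Sigma$ and $\Sigma'$. Each is made of $32$ right-angled pentagons, so it has Euler characteristic $-8$. The subgroup $\Lambda\times\Lambda'$ is normal in $\Gamma$, with a finite quotient $G$. On this subgroup, $\rho$ is the complexification of the tensor product of lifts $\Lambda\to SL_2(\R)$ and $\Lambda'\to SL_2(\R)$ of the two Fuchsian representations.

Since the lift of $\Lambda$ is irreducible, $H_*(\Sigma;\R^2)$ is concentrated in degree one, where it has dimension $16$. It carries a symmetric intersection form. It is known \cite{Atiyah,Lusztig,Meyer} that for a flat $SL_2(\R)$-bundle over a closed oriented surface, the signature of this form is $\pm4$ times the Euler number of the plane bundle. For a lift of a Fuchsian representation, the Euler number is $\pm\chi(\Sigma)/2$ \cite{Milnor}. So the signature is $\pm16$, and the form is definite. The same holds for $\Sigma'$. By the K\"unneth formula, $H_*(\Sigma\times\Sigma';V)$ is concentrated in degree two, and its intersection form is definite.

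Let $\widetilde E\subset\Sigma\times\Sigma'$ be the preimage of $E$. Its complement consists of neighborhoods of tori covering the $T_j$. Since $\rho(a_j)$ has no eigenvalue of modulus one, these neighborhoods and their boundaries are acyclic by (\ref{acyclic}). Therefore
\[
H_*(E;V)\cong H_*^G(\widetilde E;V)\cong H_*^G(\Sigma\times\Sigma';V).
\]
Thus $H_*(E;V)$ is concentrated in degree two, and its form is definite. Its dimension is $4\chi(E)=8$. Hence $|\sign(E;V)|=8$.

So far (\ref{periph}) holds with $t_j=\pm1$. To obtain any other value of $t_j$, cut the local system along $A_j\cap E$ and reglue it by a scalar of modulus one. This multiplies $\rho$ by a unitary character which is trivial on the other meridians. By Lemma \ref{tori}, the boundary of $A_j\cap E$ consists of a torus $a_j\times b_j$ and tori $\mu_k\times b_k$ with $k=j\pm1$. These are acyclic by (\ref{acyclic}). By Lemma \ref{add} (2), the signature does not change.
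\end{proof}

\section{A $T^2$-knot with non-zero signature}\label{sec4}

In this section we pass from the link $L$ to a knot.

\begin{thm}\label{seed}
There are a $T^2$-knot $C$ in the standard smooth $S^4$ and a representation $\rho:\pi_1(E(C))\to U(V)$ with the following properties.
\begin{enumerate}
\item $|\sign(C;\rho)|=8$.
\item A meridian is sent to an involution whose two eigenspaces have Hermitian type $(1,1)$.
\item There is a trivialization $N(C)=S^1\times S^1\times D^2$ such that the holonomy along the first circle, taken in $\partial N(C)$, has no eigenvalue of modulus one.
\end{enumerate}
\end{thm}

We use the following surgery. Let $U=S^1\times D^2$ be a solid torus in $S^4$, and let $T=\partial U$. The framing given by $U$ identifies $\partial N(T)$ with $S^1\times\partial D^2\times\mu$, where $\mu$ is a meridian of $T$. Let $K\subset S^3$ be a knot with exterior $E(K)$. We remove $N(T)$ and glue in $S^1\times E(K)$. The gluing is the identity on $S^1$, and it sends a meridian of $K$ to $\partial D^2$ and a preferred longitude of $K$ to $\mu^{\pm1}$. Either sign is allowed. We call this a {\it $K$-surgery along $U$}.

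\begin{lem}\label{surgery}
Let $L'$ be a closed surface in $S^4$ which misses $N(T)$ and a meridian disk of $U$. Then there is a diffeomorphism from the result of a $K$-surgery along $U$ to $S^4$ which is the identity near $L'$.
\end{lem}

\begin{proof}
Choose disks $D_-\subset D^2\subset D_+$, slightly smaller and slightly larger than $D^2$, and put $B=D_+\times[-1,1]$. A neighborhood of $U$ has the form $S^1\times B$, with $U=S^1\times D^2\times\{0\}$. We may assume that the meridian disk missed by $L'$ is a fiber of this product. If the neighborhood is thin, then it meets $L'$ only inside
\[
M=J\times D_-\times[-1,1]
\]
for some arc $J\subset S^1$. We may also take $N(T)$ so thin that it lies in $S^1\times B$ and misses $M$.

The surgery replaces $S^1\times B$ by $S^1\times B_K$, where $B_K$ is obtained from $B$ by replacing a neighborhood of the unknotted circle $\partial D^2\times\{0\}$ with $E(K)$. This is the usual satellite construction. So $B_K$ is a 3-ball, and there is a diffeomorphism $f:B_K\to B$ which is the identity near the boundary. It carries the cylinder $D_-\times[-1,1]$ to a cylinder tied in $K$ or its mirror image, with framing zero.

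We regard $M$ as a framed tubular neighborhood of a straight arc. Under $\mathrm{id}\times f$, it goes to a framed neighborhood of the knotted arc. In the 4-manifold $S^1\times B$, a crossing change of this arc is realized by an isotopy. It changes the framing, measured in $B$, by $\pm2$. Hence the framed arc is isotopic, relative to its ends, to the straight arc with an even framing. Since $\pi_1(SO(3))=\Z/2$, this is the original framed arc. By the uniqueness of tubular neighborhoods, we can isotope $\mathrm{id}\times f$, relative to the boundary, so that it is the identity on $M$. Extend it by the identity outside $S^1\times B$.
\end{proof}

Define $\delta>0$ by $2\cosh4\delta=(1+\sqrt{17})/2$.

\begin{lem}\label{eight}
The group of the figure-eight knot has a representation in $SL_2(\C)$ which sends a meridian to $h(\delta)$ and a preferred longitude to $\pm iR$.
\end{lem}

\begin{proof}
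It is known \cite{CCGLS,Riley} that for every $z\neq0$ this group has a non-abelian representation in which the meridian has eigenvalues $z^{\pm1}$. These representations are given by the roots of Riley's polynomial, which is monic and quadratic. The trace of the longitude is
\[
z^4-z^2-2-z^{-2}+z^{-4}=y^2-y-4,\qquad\text{where } y=z^2+z^{-2}.
\]
For $z=e^{2\delta}$ this trace is zero. Conjugate the meridian to $h(\delta)$. The longitude commutes with it, so it is a diagonal matrix of trace zero and determinant one.
\end{proof}

\begin{proof}[Proof of Theorem \ref{seed}]
First we choose the pentagons so that
\[
|P_1|=|P_4|=|Q_2|=|Q_3|=\delta .
\]
We use two facts from \cite[Section 2.3]{Buser}. A right-angled pentagon with two consecutive sides of lengths $x$ and $x'$ exists if $\sinh x\sinh x'>1$. The hyperbolic cosine of any side is the product of the hyperbolic cotangents of the two adjacent sides. Take $|P_2|=|P_3|=x$, where $\sinh x=\coth\delta>1$. Then $\cosh x=\coth|P_1|\coth x$, so $|P_1|=\delta$. Similarly $|P_4|=\delta$. Let $Q$ be a congruent pentagon, with $Q_0$ corresponding to $P_0$.

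Let $\rho$ be the representation of Proposition \ref{five} with $t_0=1$ and $t_1=\dots=t_4=i$. Let $K$ be the figure-eight knot. We perform $K$-surgeries on $T_1,\dots,T_4$, along the solid tori
\[
U_1=A_1,\qquad U_2=B_2,\qquad U_3=B_3,\qquad U_4=A_4 .
\]
The $S^1$-factor is taken to be $b_j$ for $A_j$, and $a_j$ for $B_j$. The signs in the gluings will be chosen below. Let $X$ be the resulting manifold.

We show that $X$ is diffeomorphic to $S^4$. By Lemma \ref{tori}, the interior of each $U_j$ meets just one of $T_1,\dots,T_4$, and this torus misses a meridian disk of $U_j$. Apply Lemma \ref{surgery} to $U_1$ and $L'=T_2\cup T_3\cup T_4$. The diffeomorphism is the identity near $L'$, so it identifies $X$ with the result of only the last three surgeries on $S^4$. Repeating this for $U_2$, $U_3$ and $U_4$, we obtain a diffeomorphism $X\to S^4$. Let $C$ be the image of $T_0\subset X$. Its exterior is the union of $E$ and four copies of $S^1\times E(K)$.

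Next we extend $\rho$ over these copies. Let $j=1$ or $4$, and use the bases in (\ref{periph}), with basis vectors $e_1,e_2$. The eigenspaces of $\rho(b_j)$ are $\C^2\otimes e_1$ and $\C^2\otimes e_2$. They are isotropic and dual to each other. Hence restriction to the first one identifies the centralizer of $\rho(b_j)$ in $U(V)$ with $GL_2(\C)$. Under this identification,
\[
\rho(a_j)=\omega\,h(\delta),\qquad\rho(\mu_j)=iR
\]
for some scalar $\omega$. Multiply the representation of Lemma \ref{eight} by the character sending a meridian to $\omega$. Then the meridian of $K$ goes to $\rho(a_j)$. The longitude goes to $\pm iR=\rho(\mu_j)^{\pm1}$, and we use this sign in the gluing. Sending the factor $S^1$ to $\rho(b_j)$, we obtain the required extension over $S^1\times E(K)$. For $j=2$ or $3$, interchange $a_j$ with $b_j$ and interchange the two tensor factors.

Each copy of $S^1\times E(K)$ is acyclic by (\ref{acyclic}). So Lemma \ref{add} and Proposition \ref{five} give (1). The eigenspaces of $\rho(\mu_0)=R\otimes R$ are spanned by $e_1\otimes e_1,e_2\otimes e_2$ and by $e_1\otimes e_2,e_2\otimes e_1$. Each has type $(1,1)$, which gives (2). For (3), take $a_0$ and $b_0$ as the two circles.
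\end{proof}

\section{Surface knots which are not torus-covering knots}\label{sec5}

By Corollary \ref{ineq}, the knot $C$ is not a torus-covering knot. To treat every genus, we have to increase the signature without increasing the genus or $r(\rho)$. We do this with a satellite of $C$.

\begin{thm}\label{main}
For each $n\geq3$ there is a $T^2$-knot $F_n$ such that
\[
s(S\,\#\,F_n)\geq4n
\]
for every surface link $S$. If $2-\chi(S)<4n$, then no homeomorphism of $S^4$ takes $S\,\#\,F_n$ to a surface link braided over an unknotted surface of positive genus. In particular, $S\,\#\,F_n$ is then not equivalent to a torus-covering link.
\end{thm}

\begin{proof}
Put $m=3n-2$, and consider the $m$-braid
\[
\gamma=\sigma_1^3\sigma_2^3\cdots\sigma_{m-1}^3 .
\]
Its permutation is an $m$-cycle, so its closure $\hat\gamma\subset S^1\times D^2$ is connected. Using the trivialization of Theorem \ref{seed} (3), we define
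\[
F_n=S^1\times\hat\gamma\subset S^1\times S^1\times D^2=N(C).
\]
This is a $T^2$-knot. Let $a$, $b$ and $\mu$ be the three circle factors of $\partial N(C)$. Let $\gamma_*$ be Artin's automorphism of the free group on meridians $x_1,\dots,x_m$ of the strings. Then
\begin{equation}\label{group}
\pi_1(N(C)-F_n)=\langle a\rangle\times\langle\,x_1,\dots,x_m,b\mid b^{-1}x_kb=\gamma_*(x_k)\ \ (1\leq k\leq m)\,\rangle,
\end{equation}
and $\mu=x_1x_2\cdots x_m$.

Let $\varepsilon_1,\dots,\varepsilon_n$ be the standard basis of $\R^n$. Since $n\geq3$, for each $k<n$ there is a unit vector $w_k$ which makes the angle $\pi/3$ with both $\varepsilon_k$ and $\varepsilon_{k+1}$. Let $g_1,\dots,g_m\in O(n)$ be the reflections with the normal vectors
\[
\varepsilon_1,\ w_1,\ w_1,\ \varepsilon_2,\ w_2,\ w_2,\ \dots,\ \varepsilon_{n-1},\ w_{n-1},\ w_{n-1},\ \varepsilon_n .
\]
Then $g_1g_2\cdots g_m=-1$, and any two consecutive reflections $g,g'$ satisfy $gg'g=g'gg'$. The corresponding generator of the braid group transforms such a pair as
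\[
(g,g')\mapsto(gg'g,\,g)\mapsto(g',\,gg'g)\mapsto(g,g').
\]
Hence the homomorphism $x_k\mapsto g_k$ is invariant under each $\sigma_k^3$, and so under $\gamma_*$.

Let $\rho$ be the representation of Theorem \ref{seed}, and let $V^\pm$ be the $(\pm1)$-eigenspaces of $\rho(\mu)$. Give $\C^n$ the standard positive definite form, and put
\[
V_n=V\otimes\C^n=(V^+\otimes\C^n)\oplus(V^-\otimes\C^n).
\]
For $g\in O(n)$, let $\bar g\in U(V_n)$ act as the identity on the first summand and as $1\otimes g$ on the second. Since $\rho(a)$ and $\rho(b)$ preserve $V^\pm$, each $\bar g$ commutes with $\rho(a)\otimes1$ and $\rho(b)\otimes1$. By (\ref{group}), the assignment
\[
a\mapsto\rho(a)\otimes1,\qquad b\mapsto\rho(b)\otimes1,\qquad x_k\mapsto\bar g_k
\]
defines a representation of $\pi_1(N(C)-F_n)$. It sends $\mu$ to $\bar g_1\cdots\bar g_m=\rho(\mu)\otimes1$. So it agrees on $\partial N(C)$ with the representation $\rho\otimes1$ of $\pi_1(E(C))$. Together they give
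\[
\rho_n:\pi_1(E(F_n))\to U(V_n).
\]

A meridian of $F_n$ is sent to an involution whose $(-1)$-eigenspace is isometric to $V^-$. Thus $\rho_n$ is admissible. The part of $E(F_n)$ inside $N(C)$ is acyclic, by (\ref{acyclic}) and Theorem \ref{seed} (3). On $E(C)$, the local system is the orthogonal sum of $n$ copies of $V$. By Lemma \ref{add}, we obtain
\begin{equation}\label{values}
|\sign(F_n;\rho_n)|=8n,\qquad r(\rho_n)=2 .
\end{equation}

Now let $S$ be any surface link. Extend $\rho_n$ to the group of $S\,\#\,F_n$ by sending every meridian of $S$ to the involution $\bar g_1$. Both eigenspaces of $\bar g_1$ have signature zero. So the local system on $E(S)$ is the orthogonal sum of a Hermitian local system and the same system with the opposite form, and its signature is zero. By (\ref{sum}), the extended representation still has the values (\ref{values}). Theorem \ref{bound} gives $s(S\,\#\,F_n)\geq4n$.

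Finally, $-\chi(S\,\#\,F_n)=2-\chi(S)$. The remaining statements follow from Proposition \ref{saddle}.
\end{proof}

\begin{cor}\label{allg}
For every $g\geq1$ there are infinitely many surface knots of genus $g$, topologically inequivalent to each other, none of which is equivalent to a torus-covering knot.
\end{cor}

\begin{proof}
Let $S$ be the unknotted surface of genus $g-1$. By Theorem \ref{main}, $S\,\#\,F_n$ is not a torus-covering knot if $2n\geq g$. The saddle numbers of these knots are finite and tend to infinity with $n$, so they represent infinitely many topological types.
\end{proof}

\begin{cor}\label{handles}
At least $2n$ trivial 1-handles must be added to $F_n$ to obtain a torus-covering knot. No number of trivial 1-handles turns $F_n$ into a connected sum of torus-covering $T^2$-knots.
\end{cor}

\begin{proof}
Adding $k$ trivial 1-handles is the connected sum with the unknotted surface $S$ of genus $k$. The first statement follows from Theorem \ref{main}, since $2-\chi(S)=2k$. For a connected sum of torus-covering $T^2$-knots, every admissible representation has signature zero, by Corollary \ref{ineq} and (\ref{sum}). On the other hand, we have seen that $S\,\#\,F_n$ has an admissible representation of signature $\pm8n$.
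\end{proof}

\noindent{\bfseries Remark.}
Corollary \ref{ineq} is a necessary condition, and we do not claim that it characterizes torus-covering links. We do not know whether a knotted 2-sphere can have an admissible representation with non-zero signature.

\end{document}
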